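\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\wand}{wandering domain}
\newcommand{\tef}{transcendental entire function}
\newcommand{\sconn}{simply connected}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Escaping boundary points and dimension $1/2$]{Escaping boundary points of wandering domains: the critical dimension is $1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

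\subjclass{30D05, 37F10}

\begin{abstract}
Let $U$ be a {\sconn} escaping {\wand} of a {\tef} and let $\phi:\D\to U$ be a Riemann map. Rippon and Stallard proved that every subset of the unit circle of positive measure contains a point $\xi$ for which $\phi(\xi)$ is escaping. We show that there is a set of Hausdorff dimension $1/2$, independent of the function, the domain and the Riemann map, with the same property. The value $1/2$ is best possible: no set of zero $1/2$-dimensional Hausdorff measure has this property. We also show that, although one {\wand} cannot fail to escape on an arbitrary null set, every null set can be shared between two.
\end{abstract}

\maketitle

\section{Introduction}
Let $f$ be a {\tef}, with iterates $f^n$, $n\ge 0$. We write $F(f)$ for the {\it Fatou set}, the largest open set on which these iterates form a normal family, and $J(f)=\C\setminus F(f)$ for the {\it Julia set}; see \cite{wB93} for the basic theory. Given a component $U$ of $F(f)$, let $U_n$ be the component that contains $f^n(U)$. If the $U_n$ are all different, then $U$ is a {\it wandering domain}. It is called {\it escaping} if it lies in the {\it escaping set}
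\[
I(f)=\{z: f^n(z)\to\infty\text{ as }n\to\infty\}.
\]

Rippon and Stallard \cite[Theorem~1.1]{RS11} proved that
\begin{equation}\label{RS}
\begin{gathered}
\text{if $U$ is an escaping wandering domain,}\\
\text{then $\partial U\setminus I(f)$ has zero harmonic measure relative to $U$.}
\end{gathered}
\end{equation}
This was extended to all {\wand}s by Osborne and Sixsmith \cite{OS16}, and then in a stronger form by Mart\'i-Pete, Rempe and Waterman \cite[Theorem~1.11]{MRW}, who showed that the spherical distance between an interior orbit and almost any boundary orbit tends to zero. Related results can be found in \cite{BFJK,BEFRS,RS18} and in the survey \cite{BR}.

A multiply connected {\wand} has its whole closure in $I(f)$ (see \cite{RS05}), so suppose that $U$ is a {\sconn} escaping {\wand}. Let $\phi$ be a conformal map of the unit disc $\D$ onto $U$, and let $\T=\partial\D$. The {\it exceptional set} of $(f,\phi)$ consists of those $\xi\in\T$ at which $\phi$ does not have a radial limit $\phi(\xi)$ belonging to $I(f)$. We say that $E\subset\T$ is a {\it test set} if it is not contained in any exceptional set; that is, if $E$ yields an escaping boundary point for every choice of $f$, $U$ and $\phi$.

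In these terms, (\ref{RS}) states that every set of positive measure is a test set. On the other hand, no compact set of zero logarithmic capacity is a test set \cite[Theorem~1.13]{MRW}. Bishop \cite[p.~133]{cB14} asked whether exceptional sets always have zero capacity, which would give test sets of Hausdorff dimension~$0$. As far as we know, however, no test set of measure zero has been found. Our main result gives one of dimension~$1/2$. Here $\chi$ is the spherical distance and $|\cdot|$ is Lebesgue measure, normalised so that $|\T|=1$.

\begin{theorem}\label{Thm1}
There is a $G_\delta$ set $E\subset\T$ of Hausdorff dimension $1/2$ with the following property. Let $f$ be a {\tef}, let $U$ be a {\sconn} {\wand} of $f$ and let $\phi$ map $\D$ conformally onto $U$. Then there are compact sets $K_1\subset K_2\subset\cdots\subset\T$ without isolated points such that $|K_m|\to1$ and, for each $m$,
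\begin{itemize}
\item[(a)] $\phi$ has finite radial limits on $K_m$, and $\chi(f^n(\phi(\xi)),f^n(\phi(0)))\to0$ as $n\to\infty$, uniformly for $\xi\in K_m$;
\item[(b)] $E\cap K_m$ is dense in $K_m$.
\end{itemize}
In particular, if $U\subset I(f)$, then every arc of $\T$ contains uncountably many $\xi\in E$ such that $\phi(\xi)\in\partial U\cap I(f)$.
\end{theorem}

Part~(a) contains (\ref{RS}) and its extension in \cite{MRW}; the new information is in part~(b). In the other direction, we show that $1/2$ cannot be lowered.

\begin{theorem}\label{Thm2}
Let $E\subset\T$.
\begin{itemize}
\item[(a)] If $E$ has zero $1/2$-dimensional Hausdorff measure, then there exist a {\tef} $f$, a bounded Jordan domain $U$ which is an escaping {\wand} of $f$, and a conformal map $\phi$ of $\D$ onto $U$, such that $\phi(E)\cap I(f)=\emptyset$.
\item[(b)] If $|E|=0$, then $E$ is the union of two sets, each of which satisfies the conclusion of part~(a).
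\end{itemize}
\end{theorem}

Thus {\it the least Hausdorff dimension of a test set is exactly} $1/2$.

Theorem~\ref{Thm2} implies that the answer to Bishop's question is negative. We claim no priority for this: a solution of that question by Mart\'i-Pete, Rempe and Waterman, in a manuscript entitled {\it Maverick capacity} which we have not seen, is announced in \cite{EMR}. Our results have a precedent in set theory. Bartoszy\'nski \cite{tB88} introduced a proper subclass of the null subsets of $\{0,1\}^{\mathbb N}$, the `small' sets, and showed that each null set is a union of two small sets; see also \cite{BS18}. We use his idea of alternating blocks to prove Theorem~\ref{Thm2} part~(b).

In Section~2 we deduce Theorem~\ref{Thm1} from a proposition about compositions of inner functions. This proposition, which is the main part of the work, is proved in Section~3. Theorem~\ref{Thm2} is proved in Section~4, and Section~5 gives some consequences and an extension to certain Baker domains.

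\section{Proof of Theorem~\ref{Thm1}}
We use standard facts about inner functions and conformal maps, for which we refer to \cite{jG81,cP92}. The harmonic measure of a set $A$ at $z$, in $\D$ or in the upper half-plane $\HH$, is denoted by $\omega(z,A)$. Recall L\"owner's lemma: if $g$ is inner, then $\omega(z,g^{-1}(A))=\omega(g(z),A)$.

We transfer functions on $\D$ to $\HH$, and subsets of $\T$ to $\R$, by means of $z\mapsto e^{2\pi iz}$, without changing their names. This preserves harmonic measure. Let $\mathcal D_t$ be the set of dyadic intervals $[j2^{-t},(j+1)2^{-t})\subset[0,1)$, which are said to have {\it generation}~$t$. For a dyadic interval $Q$, let $z_Q$ be the centre of the square $\widehat Q=Q\times[0,|Q|]$.

Suppose that $b_k$, $k\ge0$, are inner functions on $\D$ which fix $0$, and put $g_0=\mathrm{id}$ and $g_{k+1}=b_k\circ g_k$. For $k\ge 0$, let $\mathcal A_k$ be a countable family of arcs of $\T$. Let $Z$ be the set of $\xi\in\T$ such that, for every $k$, the radial limit $g_k(\xi)$ exists and lies in $\T\setminus\bigcup\mathcal A_k$. We call these data a {\it target system} if the following conditions hold.
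\begin{itemize}
\item[(T1)] The number of pairs $(k,A)$ with $A\in\mathcal A_k$ and $|A|\ge2^{-j}$ is bounded by a polynomial in $j$.
\item[(T2)] For each $k$ there exists $N_k$ such that, for each $t$ and each hyperbolic disc of radius $1$ in $\D$, at most $N_k$ of the intervals $Q\in\mathcal D_t$ that meet $Z$ have $g_k(z_Q)$ in that disc.
\end{itemize}

\begin{proposition}\label{key}
Let $1/2<s<1$. There is a family $\mathcal S_s$ of dyadic intervals, with $\sum_{Q\in\mathcal S_s}|Q|^s<\infty$, that has the following property. For every target system and every open interval $\Delta\subset(0,1)$ with $|Z\cap\Delta|>0$, there exists $Q\in\mathcal S_s$ such that $Q\subset\Delta$ and $|Z\cap Q|>0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{Thm1}]
Let $O_{s,t}\subset\T$ be the union of the interiors of those members of $\mathcal S_s$ which have generation at least $t$. Let $E$ be the intersection of the sets $O_{s,t}$, over all $t$ and all rational $s\in(1/2,1)$. Then $E$ is a $G_\delta$ set of dimension at most $1/2$. Once we know that $E$ is a test set, Theorem~\ref{Thm2} shows that its dimension equals $1/2$.

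Let $f$, $U$ and $\phi$ be given. Each $U_k$ is {\sconn}. Indeed, otherwise all Fatou components are bounded (see \cite{inB84}), so $U_k$ is the image of the {\sconn} domain $U$ under a proper map, a contradiction. Put $z_k=f^k(\phi(0))$ and take Riemann maps $\phi_k:\D\to U_k$ with $\phi_k(0)=z_k$ and $\phi_0=\phi$. The maps $b_k=\phi_{k+1}^{-1}\circ f\circ\phi_k$ fix $0$. They are inner, because $\phi_k$ has finite radial limits in $J(f)$ almost everywhere, and we have $f^k\circ\phi=\phi_k\circ g_k$.

Choose $K$ so that $|K(\phi-z_1)|\ge e$ in $\D$, and define the univalent functions
\[
\Phi_0=\log\log\big(K(\phi-z_1)\big),\qquad \Phi_k=\frac1{\phi_k-z_0},\quad k\ge1.
\]
Let $\alpha_k$ be the area of $\Phi_k(\D)$. The image of $\log(K(\phi-z_1))$ lies in $\{\re w\ge1\}$ and meets each vertical line in a set of length at most $2\pi$, so $\alpha_0\le2\pi$. The sets $\Phi_k(\D)$, $k\ge1$, are disjoint and lie in a fixed disc. Hence $\sum\alpha_k<\infty$, and we can choose positive numbers $\delta_k\to0$ such that $\sum\alpha_k/\delta_k^2<\infty$.

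For a dyadic arc $A\subset\T$ of generation $j$, put
\[
W_A=\{r\xi:\xi\in A,\ 1-2^{-j}\le r\le1-2^{-j-1}\},
\]
and say that $A$ is {\it $k$-bad} if $\Phi_k(W_A)$ has diameter greater than $\delta_k/(j+1)^2$. The square of this diameter is at most a constant times the integral of $|\Phi_k'|^2$ over the hyperbolic $1$-neighbourhood of $W_A$, and these neighbourhoods have bounded overlap. Therefore
\begin{equation}\label{count}
\#\{(k,A):A\text{ is $k$-bad and has generation }j\}=O((j+1)^4).
\end{equation}
Fix $m\ge1$, let $\mathcal A_k$ consist of the $k$-bad arcs of generation at least $m$, and let $Z=Z^{(m)}$ be the corresponding set. Then (T1) holds, and $|Z^{(m)}|\to1$ as $m\to\infty$, by (\ref{count}) and L\"owner's lemma. We define $K_m$ to be the support of the restriction of Lebesgue measure to $Z^{(m)}$.

{\it Part~(a).}\quad As $r\to1$, the functions $\Phi_0(r\xi)$ converge uniformly for $\xi\in Z$, and hence for $\xi\in\overline Z$. So $\phi$ has finite radial limits on $\overline Z\supset K_m$, and these depend continuously on $\xi$. By (\ref{count}), if $k$ is large, then $\mathcal A_k$ contains all the $k$-bad arcs. For such $k$ and for $\xi\in Z$, we therefore have $|\Phi_k-\Phi_k(0)|\le2\delta_k$ on the radius ending at $g_k(\xi)$. By Lindel\"of's theorem, the bounded function $\Phi_k$ has the same limit along this radius as along the curve $r\mapsto g_k(r\xi)$. Thus
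\[
\left|\frac1{f^k(\phi(\xi))-z_0}-\frac1{z_k-z_0}\right|\le2\delta_k.
\]
This holds on $\overline Z$ by continuity, and part~(a) follows.

{\it Part~(b).}\quad We check (T2). Fix $k$, and put $v_Q=\phi(z_Q)$ and $r_Q=\dist(v_Q,\partial U)$. The function $\Phi_0$ is bounded on the union of the radii ending in $Z$, and it is Lipschitz with respect to the hyperbolic metric because $\alpha_0<\infty$. Hence $v_Q$ and $r_Q$ are bounded as $Q$ ranges over the dyadic intervals that meet $Z$. For bounded $v$ and $r$, we have
\begin{equation}\label{doubling}
\iint_{|z-v|<r/2}|(f^k)'|^2\ge c\max_{|z-v|\le r}|f^k(z)-f^k(v)|^2,
\end{equation}
where $c>0$ is independent of $v$ and $r$. Indeed, if $p$ is so large that the first $p$ derivatives of $f^k$ have no common zero in a closed disc containing all the points $v$, then both sides are comparable to $\sum_{j=1}^p|(f^k)^{(j)}(v)|^2r^{2j}$.

Now consider the intervals $Q\in\mathcal D_t$ that meet $Z$ and have $g_k(z_Q)$ within hyperbolic distance $1$ of a point $\zeta$, and put $d=\dist(\phi_k(\zeta),\partial U_k)$. The discs $\{|z-v_Q|<r_Q/2\}$ have bounded hyperbolic diameter in $U$ and uniformly separated centres, so they have bounded overlap. By Koebe's theorem, $f^k$ maps them all into a set of area $O(d^2)$. Since $f^k$ has bounded valence on bounded sets, the sum of the integrals in (\ref{doubling}) over these discs is $O(d^2)$. But the circle $|z-v_Q|=r_Q$ meets $J(f)$, so each integral is at least $c\dist(f^k(v_Q),\partial U_k)^2\ge c'd^2$. This proves (T2).

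Proposition~\ref{key} now shows that each $O_{s,t}\cap K_m$ is dense in $K_m$. Part~(b) and the final statement of the theorem follow from Baire's theorem.
\end{proof}

\section{Proof of Proposition~\ref{key}}
We construct a summable weight $\kappa$ on the dyadic intervals and put
\[
\mathcal S_s=\{Q:\kappa(Q)\ge|Q|^s\}.
\]
Like the a priori probability of algorithmic information theory, $\kappa(Q)$ is the chance that a certain random procedure produces $Q$. The plan is as follows. If $Z$ avoids the intervals in $\mathcal S_s$, then some $g_k$ maps many points $z_Q$ close to a single point $\zeta$. Beneath each $z_Q$ there is a sparse tree, chosen at random in advance. If $g_k$ rarely comes close to $\zeta$ near these trees, then it is too rigid to keep all of them away from $Z$. So there are many deeper points that are mapped close to $\zeta$, and repeating the argument contradicts (T2).

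Fix $q$ with $1/s<q<2$ and put $\beta=(qs-1)/100$. We then choose, in this order, $\eps>0$ which is small compared with $\beta$ and $2-q$, a large integer $u_0$, and a small number $\eta\in(0,\eps^2/8)$. None of these depends on the target system. In this section $c$ and $C$ denote positive absolute constants, and $\log$ has base~$2$.

The hyperbolic distance $\rho$ is normalised so that $\rho(i,2i)=1$ in $\HH$. Then Harnack's inequality reads $h(w')\le2^{\rho(w,w')}h(w)$, a disc of radius $r$ is covered by $C2^r$ discs of radius~$1$, and, for $w,w'\in\D$,
\begin{equation}\label{hyp}
|w-w'|\le C2^{\rho(w,w')}(1-|w|),\qquad 1-|w'|\ge c2^{-\rho(w,w')}(1-|w|).
\end{equation}

\subsection*{A dichotomy for inner functions}
Let $G:\HH\to\D$ be inner. A dyadic interval $Q$ is {\it central} if $|G(z_Q)|\le e^{-1/5}$, and it is {\it $m$-heavy} if it contains disjoint central intervals of total length at least $m|Q|$. By the Schwarz--Pick lemma, there is an absolute constant $C_0$ such that
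\begin{equation}\label{C0}
\rho(0,G(z))\le\log(|Q|/\im z)+C_0-1,\quad\text{for $Q$ central and }z\in\widehat Q\cap\HH.
\end{equation}
By the {\it three intervals of length $\ell$ at $x$} we mean the dyadic interval of length $\ell$ that contains $x$ and its two neighbours.

\begin{lemma}\label{light}
Let $0<m\le1/2$ and suppose that none of the three intervals of length $\ell$ at $x$ is $m$-heavy. Then there exist $\gamma\in[0,C/\ell]$ and a function $G_1$, holomorphic and bounded by $C$ on $\{|z-x|\le\ell/2\}$, such that in the upper half of this disc
\[
|G|\le|G_1|,\qquad |G(z)-G_1(z)|\le\frac{6m\ell}{\im z},\qquad c\gamma\im z\le1-|G_1(z)|\le C\gamma\im z.
\]
\end{lemma}

\begin{proof}
Let $\sigma$ be the singular measure of $G$ on $\R$, normalised so that its restriction to a bounded set contributes the factor $\exp\big(i\int(\xi-z)^{-1}d\sigma(\xi)\big)$. Let $\nu$ be the sum of $\sigma$ and a mass $2\im\alpha$ at each zero $\alpha$ of $G$. Then
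\[
-\ln|G(z)|\ge\int\frac{\im z}{|z-\overline\alpha|^2}\,d\nu(\alpha),
\]
so every $Q$ with $\nu(\widehat Q)\ge|Q|$ is central.

Let $W$ be one of the three intervals. It is not central, so the maximal dyadic intervals $Q\subset W$ with $\nu(\widehat Q)\ge|Q|$ satisfy $\nu(\widehat Q)\le2|Q|$. Their squares contain every zero in $\widehat W$ and $\sigma$-almost every point of $W$. Hence $\nu(\widehat W)\le2m\ell$.

Let $G_0$ be the product of the factors $(z-\alpha)/(z-\overline\alpha)$ and the singular factor that belong to the three squares. Each factor has modulus at most $1$, so $|1-G_0(z)|\le6m\ell/\im z$. The inner function $G_1=G/G_0$ extends by reflection to a zero-free holomorphic function on $\{|z-x|<\ell\}$. In the upper half of this disc, $-\ln|G_1|$ is a non-negative harmonic function that vanishes on the diameter, so it is comparable to a multiple $\gamma\im z$ for $|z-x|\le3\ell/4$. It is at most $1/5$ at $z_W$, where $x\in W$. Hence $\gamma\le C/\ell$, and the lemma follows.
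\end{proof}

\subsection*{Patterns}
Fix $t\ge3$. Define $u_{l+1}=u_l+d_l$, for $l\ge0$, where $d_l=\lceil\eps u_l\rceil$, except that $d_l=\lceil10\eps u_l\rceil$ for the first index $l=l_*$ such that $u_l\ge\beta t$. Thus $\eps u_l\le d_l\le11\eps u_l$. Since $u_l\ge(1+\eps)^lu_0$ and $u_0$ is large, the factors $C^{l+1}$ and the constants depending on $\eps$ that occur below are all less than $2^{\eps^2u_l/8}$.

Put $\lambda_l=2^{-d_l}$ and $\mathcal J_l=\{j\in\Z:|j|\le\lambda_l^{-2}\}$, and let $\pi_l$ be the probability measure on $\Z$ that is proportional to $1/(1+j^2\lambda_l^2)$. When the level $l$ is understood, we write
\[
z[j]=x+j\lambda_ly+i\lambda_ly,\quad\text{for }z=x+iy\in\HH,\ j\in\Z.
\]
By Poisson's formula and Harnack's inequality, there is an absolute constant $c_1\in(0,1)$ such that, for every bounded non-negative harmonic function $H$ on $\HH$,
\begin{equation}\label{mean}
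64c_1H(z)\le\sum_{j\in\Z}\pi_l(j)H(z[j])\le CH(z).
\end{equation}

A {\it $t$-pattern} is a sequence $S$ of non-empty sets $S_l\subset\mathcal J_l$, such that $S_{l_*}=\mathcal J_{l_*}$ and $\#S_l\le2^{\eps^2u_l}+2$ for $l\ne l_*$. For a dyadic interval $Q$, of any generation, we define the {\it nodes} of $(Q,S)$ as follows. The node of level $0$ is $\re z_Q+i2^{-u_0}|Q|$. The nodes of level $l+1$ are the points $z[j]$, where $z$ is a node of level $l$ and $j\in S_l$. So there are at most $2^{C\eps u_l}$ nodes of level $l$, each of height $2^{-u_l}|Q|$. The {\it windows} of a node $z=x+iy$ of level $l$ are the three intervals of length $8y/\lambda_l$ at $x$. Since $u_0$ is large, all windows are proper subintervals of $Q$, and all points $z[j]$, $j\in\mathcal J_l$, lie in $\widehat Q$.

By truncating Taylor series and rounding their coefficients, we obtain a set $\mathcal P_l$ of at most $2^{Cu_l^2}$ polynomials with the following property. Each function that is holomorphic on $\{|w|\le4\}$, and bounded there by the constant in Lemma~\ref{light}, is within $2^{-2u_l}$ of a member of $\mathcal P_l$ on $\{|w|\le2\}$.

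Fix a maximal $1$-separated subset $X$ of $(\D,\rho)$, and put
\[
X_l=\{w\in X:\rho(0,w)\le u_{l+1}+C_0\},
\]
so $\#X_l\le C2^{u_{l+1}}$. Given a sequence $Y$ of sets $Y_l\subset X_l$, and given $p\in\mathcal P_l$, let $T_l(p,Y)$ be the set of $j\in\mathcal J_l$ such that $p(\lambda_l^2(j+i))$ lies in $\D$, within distance $2$ of $Y_l$. We say that $S$ is {\it $a$-good} for $Y$ if
\[
S_l\cap T_l(p,Y)\ne\emptyset\quad\text{whenever }u_{l+1}\le a,\ p\in\mathcal P_l\text{ and }\pi_l(T_l(p,Y))\ge2^{-\eps^2u_l/2}.
\]
The next lemma is proved by the usual probabilistic construction of dispersers.

\begin{lemma}\label{patterns}
We can attach a list of $2t$ patterns to each $Q\in\mathcal D_t$ in such a way that, for every integer $a\ge1$ and every $Y$, all but at most $C2^a$ of these intervals have an attached $t$-pattern which is $a$-good for $Y$.
\end{lemma}

\begin{proof}
Choose all the patterns independently, as follows. For $l\ne l_*$, take $\lceil2^{\eps^2u_l}\rceil$ independent samples from $\pi_l$, and let $S_l$ consist of $0$ and those samples that lie in $\mathcal J_l$. For fixed $a$ and $Y$, a pattern fails to be $a$-good with probability at most
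\[
\sum_l2^{Cu_l^2}\exp\big(-2^{\eps^2u_l/2}\big)\le\tfrac12.
\]
So an interval has no $a$-good pattern with probability at most $2^{-2t}$. Only the sets $Y_l$ with $u_{l+1}\le a$ matter, and these can be chosen in at most $2^{n_a}$ ways, where $n_a=\lceil C2^a\rceil$. The probability that $n_a$ intervals fail, for some $a$ and $Y$, is therefore at most $\sum_a2^{n_a}(2^t2^{-2t})^{n_a}<1$.
\end{proof}

\subsection*{The weight}
We define three random moves between dyadic subintervals of $[0,1)$.
\begin{itemize}
\item A {\it jump} takes $Q$ to $Q'$ with probability $c2^{-2\rho(z_Q,z_{Q'})}$. Here $c$ is so small that these numbers have sum at most $1$; with the remaining probability the procedure is abandoned.
\item A {\it descent} takes $Q$ to each dyadic $Q'\subset Q$, including $Q$ itself, with probability $(1-2^{-\eps})(|Q'|/|Q|)^{1+\eps}$.
\item In an {\it $S$-step} from $Q$, we choose $l\ge 0$ with probability $2^{-l-1}$, choose uniformly a node of $(Q,S)$ of level $l$ and one of its windows, and make a descent from that window.
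\end{itemize}
In a {\it journey} from $Q\in\mathcal D_t$, $t\ge3$, we choose uniformly a pattern $S$ attached to $Q$, make a jump, make a descent, and then make $S$-steps, always with this same $S$, for as long as a fair coin shows heads. Let $\Pi(Q,Q')$ be the probability that the journey ends at $Q'$, with $\Pi(Q,Q')=0$ if $t<3$.

For $Q\in\mathcal D_t$, put $\kappa_0(Q)=2^{-r}(t+1)^{-3}$, where $r\ge0$ is least such that the left endpoint of $Q$ lies in $2^{-r}\Z$. Then $\kappa_0$ is summable, and hence so is $\kappa=\sum_{n\ge0}2^{-n}\kappa_0\Pi^n$. We have $\kappa\ge\kappa_0$ and
\begin{equation}\label{kappa}
\kappa(Q')\ge\frac12\sum_Q\kappa(Q)\Pi(Q,Q').
\end{equation}
In particular, there exists $c_\eps>0$ such that, if $|Q|\le1/8$, then
\begin{equation}\label{jump}
\kappa(Q')\ge c_\eps2^{-2\rho(z_Q,z_{Q'})}\kappa(Q).
\end{equation}

\subsection*{Clusters}
Now take a target system and an interval $\Delta$ with $|Z\cap\Delta|>0$, and suppose, for a contradiction, that
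\begin{equation}\label{H}
\kappa(Q)<|Q|^s,\quad\text{for all dyadic }Q\subset\Delta\text{ with }|Z\cap Q|>0.
\end{equation}
From now on $t$ is large and
\[
V=\beta t.
\]
Terms $o(t)$ and $O(\sqrt t)$ may depend on the parameters and on the polynomial in (T1), but they are uniform in the intervals and in the indices $k$ and $n$ below.

Suppose that $|Q|\le2^{-t/2}$, $\dist(Q,\R\setminus\Delta)\ge2^{-t/3}$ and $\omega(z_Q,Z)\ge2^{-2\sqrt t}$. Then $Z$ has positive measure within distance $C2^{2\sqrt t}|Q|$ of $Q$. So there is a dyadic interval $Q^*\subset\Delta$ such that
\begin{equation}\label{star}
|Q^*|=|Q|,\qquad|Z\cap Q^*|>0,\qquad\rho(z_Q,z_{Q^*})=O(\sqrt t).
\end{equation}
For such $Q$ it follows from (\ref{jump}) and (\ref{H}) that
\begin{equation}\label{upper}
\kappa(Q)\le2^{o(t)}|Q|^s.
\end{equation}

An arc is {\it $t$-large} if its measure is at least $2^{-10t}$. By (T1), the families $\mathcal A_k$ contain between them $2^{o(t)}$ such arcs, and their other arcs have total measure at most $2^{-9t}$. We say that $Q\in\mathcal D_t$ is {\it active at time $k$} if
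\[
|g_k(z_Q)-\xi|\le2^{10V}(1-|g_k(z_Q)|),
\]
for an endpoint $\xi$ of some $t$-large arc in $\mathcal A_k$. Since $1-|g_k(z_Q)|\ge c2^{-t}$ by Schwarz's lemma,
\begin{equation}\label{few}
\begin{gathered}
\text{the pairs $(k,g_k(z_Q))$, with $Q\in\mathcal D_t$ active at time $k$, lie in the union}\\
\text{of $2^{10V+o(t)}$ sets $\{k\}\times D$, where $D$ is a hyperbolic disc of radius $1$.}
\end{gathered}
\end{equation}

For $0\le k\le\infty$, define the non-negative harmonic function
\[
P_k(z)=\sum_{k'<k}\ \sum_{A\in\mathcal A_{k'}}\omega(g_{k'}(z),A).
\]
If $Q\in\mathcal D_t$ is not active before time $k$ and $\omega(z_Q,Z)\ge2^{-\sqrt t}$, then
\begin{equation}\label{past}
P_k(z_Q)\le2^{-10V+o(t)}.
\end{equation}
Indeed, a term that comes from a $t$-large arc is within $C2^{-10V}$ of $0$ or of $1$, and the latter is impossible since the term is at most $1-\omega(z_Q,Z)$. The other terms have sum at most $C2^t2^{-9t}$.

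Put $\mu(Q)=\kappa(Q)^q/|Q|$. A {\it $(t,n)$-cluster} is a set $\mathcal Q\subset\mathcal D_t$ such that $\sum_{Q\in\mathcal Q}\mu(Q)\ge1$ and, for each $Q\in\mathcal Q$,
\begin{itemize}
\item[(i)] $\dist(Q,\R\setminus\Delta)\ge2^{-t/4}$;
\item[(ii)] $\omega(z_Q,Z)\ge2^{-\sqrt t}$;
\item[(iii)] $Q$ is active at some time $k\le n$.
\end{itemize}
By (\ref{upper}), the members of a cluster satisfy
\begin{equation}\label{mu}
\kappa(Q)\le2^{-st+o(t)}\quad\text{and}\quad\mu(Q)\le2^{-100V+o(t)}.
\end{equation}

The next two lemmas contradict each other, so they complete the proof of Proposition~\ref{key}.

\begin{lemma}\label{ends}
There are arbitrarily large $t$ such that a $(t,n)$-cluster exists for some $n$. For each fixed $n$, however, there is no $(t,n)$-cluster if $t$ is large enough.
\end{lemma}

\begin{lemma}\label{step}
There exists $t_0$, independent of $n$, such that if there is a $(t,n)$-cluster with $t\ge t_0$, then there is a $(t',n)$-cluster with $t'>t$.
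\end{lemma}

\begin{proof}[Proof of Lemma~\ref{ends}]
By Lebesgue's density theorem, there exist $\delta>0$ and a compact interval in $\Delta$ which, for all large $r$, contains at least $\delta2^r$ members of $\mathcal D_r$ in which $Z$ has density at least $1/2$. Take one of these and pass repeatedly to the left half. In generation $2r$ we reach an interval of weight at least $2^{-r}(2r+1)^{-3}>2^{-2rs}$, in which $Z$ has density $0$, by (\ref{H}). So, in some generation $t\in[r,2r)$, we pass through an interval $Q$ in which the density of $Z$ lies in $[1/2,3/4]$. Then $c\le\omega(z_Q,Z)\le1-c$. Since $\omega(\,\cdot\,,Z)\ge1-P_\infty$, it follows from (\ref{past}) that $Q$ is active at some time.

One value of $t$ occurs for at least $\delta2^r/r$ of these intervals $Q$. They form a $(t,n)$-cluster for some $n$, because $q<2$ and
\[
\sum\mu(Q)\ge\delta r^{-1}(2r+1)^{-6}\,2^{(2-q)r}.
\]

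Now fix $n$. By (\ref{mu}), a $(t,n)$-cluster has at least $2^{100V-o(t)}$ members $Q$, so it gives rise to at least $2^{100V-o(t)}$ different intervals $Q^*$ as in (\ref{star}). By (\ref{few}), for each of these there is a pair $(k,g_k(z_{Q^*}))$, with $k\le n$, that lies in one of $2^{10V+o(t)}$ sets $\{k\}\times D$, where $D$ has radius $1$. For large $t$ this contradicts (T2).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{step}]
Let $\mathcal Q$ be a $(t,n)$-cluster.

{\it Step 1: normalisation and choice of patterns.}\quad For $k\ge0$, let $h_k$ be the harmonic measure of the set of $\xi\in\T$ whose orbit $\xi,\ b_k(\xi),\ b_{k+1}(b_k(\xi)),\ldots$ avoids $\bigcup\mathcal A_k$, $\bigcup\mathcal A_{k+1}$, $\bigcup\mathcal A_{k+2},\ldots$, respectively. By L\"owner's lemma,
\begin{equation}\label{split}
h_k\circ g_k-P_k\le\omega(\,\cdot\,,Z)\le h_k\circ g_k.
\end{equation}

For $Q\in\mathcal Q$, let $k\le n$ be the first time at which $Q$ is active. By (\ref{few}), we can choose a point $w_0$ within distance $1$ of $g_k(z_Q)$ in such a way that only $2^{10V+o(t)}$ pairs $(k,w_0)$ occur. For each pair, as in Ekeland's variational principle, choose $\zeta\in\D$ to maximise $h_k(\zeta)2^{-\eta\rho(\zeta,w_0)}$. Since $h_k\le1$ and $h_k(w_0)\ge2^{-\sqrt t-1}$, we have
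\begin{equation}\label{zeta}
h_k(\zeta)\ge2^{-\sqrt t-1}\quad\text{and}\quad\rho(\zeta,g_k(z_Q))=O(\sqrt t).
\end{equation}
Choose also an automorphism $M$ of $\D$ with $M(0)=\zeta$, and put
\[
h=\frac{h_k\circ M}{h_k(\zeta)},\qquad G=M^{-1}\circ g_k,\qquad Y_l=\{w\in X_l:h(w)\ge4c_1^{l+1}\}.
\]
Then $h(0)=1$ and
\begin{equation}\label{flat}
h(w)\le2^{\eta\rho(0,w)},\ \text{ for }w\in\D;\qquad h(w)\ge\tfrac12,\ \text{ for }\rho(0,w)\le u_0+C_0.
\end{equation}
The first inequality comes from the choice of $\zeta$. The second holds if $\eta$ is small enough, by Harnack's inequality applied to $2^{\eta R}-h$ in the disc $\rho(0,w)<R=u_0+C_0+1$.

We discard those $Q\in\mathcal Q$ with $\mu(Q)<2^{-t-2}$. For the others we put
\[
a(Q)=\lfloor-\log\mu(Q)-20V\rfloor,
\]
so $79V\le a(Q)\le t$, by (\ref{mu}). Next we discard those $Q$ that have no attached pattern which is $a(Q)$-good for the corresponding $Y$. By Lemma~\ref{patterns}, at most $2^{a+10V+o(t)}$ of these have $a(Q)=a$, and each such $Q$ has $\mu(Q)\le2^{-a-20V}$. Hence the set $\mathcal Q'$ of remaining intervals satisfies
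\begin{equation}\label{half}
\sum_{Q\in\mathcal Q'}\mu(Q)\ge\tfrac12.
\end{equation}

In Steps~2--4 we fix $Q\in\mathcal Q'$, put $a=a(Q)$, and fix an attached pattern $S$ which is $a$-good for $Y$. We write $P=P_k$ and $H=h\circ G$. The words central and heavy refer to $G$.

{\it Step 2: a first heavy interval.}\quad By (\ref{zeta}), we have $1-|G(z_Q)|\ge2^{-O(\sqrt t)}$. If the hypothesis of Lemma~\ref{light} holds with $x=\re z_Q$, $\ell=K|Q|$ and $m=K^{-2}$, where $K\ge2$ is a power of $2$, then $1-|G(z_Q)|\le C/K$. So this hypothesis fails for some $K=2^{O(\sqrt t)}$. Thus there is a $2^{-O(\sqrt t)}$-heavy interval $W_0$ with $\rho(z_{W_0},z_Q)=O(\sqrt t)$.

We call a central interval $Q'\subset W_0$ {\it coarse} if $|Q'|>2^{-t-V}$. In this case $\rho(z_{Q'},z_Q)\le V+o(t)$ and so, by (\ref{past}),
\begin{equation}\label{Pbase}
P(z_{Q'})\le2^{-8V}.
\end{equation}

{\it Step 3: a heavy window in each coarse interval.}\quad Put $m_l=2^{-u_l}\lambda_l^4$. We claim that if $Q'$ is coarse, then $(Q',S)$ has a node $z_l$, of some level $l$ with $u_l\le t$, which has an $m_l$-heavy window and satisfies
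\begin{equation}\label{Pnode}
P(z_l)\le2^{-u_l-2V}.
\end{equation}

To prove this, we construct nodes $z_0,z_1,\ldots$, of levels $0,1,\ldots$, that satisfy (\ref{Pnode}) and
\begin{equation}\label{chain}
H(z_l)\ge\tfrac12c_1^l,\qquad1-|G(z_l)|\le C_1^l\,2^{u_0-u_l},
\end{equation}
where $C_1$ is an absolute constant. We stop as soon as $z_l$ has an $m_l$-heavy window or $u_{l+1}>a$. Note that $l=O(\log t)$ throughout. The node $z_0$ satisfies (\ref{chain}), by (\ref{C0}) and (\ref{flat}).

Suppose that $z_l=x+iy$ has been chosen and that we do not stop. By (\ref{C0}) and (\ref{flat}),
\[
H(z_l[j])\le
\begin{cases}
C2^{2\eta u_l},&\text{for }j\in\mathcal J_l,\\
C2^{2\eta u_l}(|j|\lambda_l)^{2\eta},&\text{for }j\notin\mathcal J_l.
\end{cases}
\]
So the terms with $j\notin\mathcal J_l$ contribute at most $C2^{2\eta u_l}\lambda_l^{1-2\eta}\le8c_1^{l+1}$ to the sum in (\ref{mean}), whereas the whole sum is at least $32c_1^{l+1}$. Hence the set
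\[
T=\{j\in\mathcal J_l:H(z_l[j])\ge8c_1^{l+1}\}
\]
satisfies
\begin{equation}\label{T}
\pi_l(T)\ge c\,c_1^{l+1}2^{-2\eta u_l}\ge2^{-\eps^2u_l/2}.
\end{equation}
Apply Lemma~\ref{light} with $\ell=8y/\lambda_l$ and $m=m_l$. For $j\in\mathcal J_l$ we obtain
\begin{equation}\label{error}
|G(z_l[j])-G_1(z_l[j])|\le48\lambda_l2^{-u_{l+1}},
\end{equation}
and therefore $1-|G(z_l[j])|\le C\lambda_l(1-|G(z_l)|)+2^{-u_{l+1}}$. So the second inequality in (\ref{chain}) holds for $z_{l+1}=z_l[j]$, whichever $j\in\mathcal J_l$ we choose. There are now two cases.

First suppose that $l\ne l_*$. Take $p\in\mathcal P_l$ that approximates $w\mapsto G_1(x+yw/\lambda_l)$. By (\ref{error}),
\[
|G(z_l[j])-p(\lambda_l^2(j+i))|\le49\lambda_l2^{-u_{l+1}},\quad\text{for }j\in\mathcal J_l.
\]
Since $\lambda_l$ is small, it follows from (\ref{C0}) that these two points lie in $\D$, within distance $1$ of each other. Also, $G(z_l[j])$ is within distance $1$ of a point of $X_l$, and this point belongs to $Y_l$ if $j\in T$. Thus $T\subset T_l(p,Y)$. By (\ref{T}) and the choice of $S$, there exists $j\in S_l\cap T_l(p,Y)$, and we put $z_{l+1}=z_l[j]$. Then $G(z_{l+1})$ is within distance $3$ of $Y_l$, so $H(z_{l+1})\ge\frac12c_1^{l+1}$.

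Next suppose that $l=l_*$, and write $u=u_{l_*}$, so $V\le u\le(1+2\eps)V$. Here every $j\in T$ gives a node that satisfies (\ref{chain}), and we use this freedom to control $P$. Put $\theta=2^{-(1+2\eps)u}\ge2^{-2V}$. For each $k'<k$ and each $t$-large arc $A\in\mathcal A_{k'}$, choose an automorphism $M_A$ of $\D$ such that $\psi_A=M_A\circ g_{k'}$ vanishes at $z_{Q'}$. Let $A'=M_A(A)$, and let $A''$ be the set of points of $\T$ within Euclidean distance $6\theta$ of $A'$. By (\ref{Pbase}), we have $\sum|A'|\le2^{-8V}$. So the bounded harmonic function
\[
\widetilde P(z)=\sum\omega(\psi_A(z),A'')
\]
satisfies $\widetilde P(z_{Q'})\le2^{o(t)}\theta$, and hence $\widetilde P(z_l)\le2^{-2\eps u+o(t)}$. By (\ref{mean}) and (\ref{T}), there exists $j\in T$ with $\widetilde P(z_l[j])\le2^{-\eps u}$, and we put $z_{l+1}=z_l[j]$. Since $\omega(w,A'')\ge c$ whenever $\dist(w,A')\le2\theta$, we have
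\begin{equation}\label{dodge}
\dist(\psi_A(z_{l_*+1}),A')>2\theta,\quad\text{for all these arcs }A.
\end{equation}

We now check (\ref{Pnode}). For $l\le l_*$ it follows from (\ref{Pbase}) and Harnack's inequality, since $u_l\le2V$. Suppose that $l>l_*$. Since $G$ is obtained by composing $\psi_A$ with a holomorphic self-map of $\D$, and $Q'$ is central, (\ref{chain}) gives
\[
1-|\psi_A(z_l)|\le C(1-|G(z_l)|)\le2^{-u_l+o(t)}.
\]
Also $\rho(z_l,z_{l+1})\le3d_l+C$, so (\ref{hyp}) gives
\[
\sum_{l>l_*}|\psi_A(z_{l+1})-\psi_A(z_l)|\le2^{-(1-3\eps)(1+10\eps)u+o(t)}<\theta,
\]
the sum being taken along the chain. By (\ref{dodge}), the points $\psi_A(z_l)$ therefore stay at distance at least $\theta$ from $A'$. So the $t$-large arcs contribute at most
\[
2^{-u_l+o(t)}\theta^{-2}\sum|A'|\le2^{-u_l-4V+o(t)}
\]
to $P(z_l)$. The other arcs contribute at most $C2^{-6t}$, since $\im z_l\ge2^{-3t}$. This proves (\ref{Pnode}).

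It remains to show that the construction cannot stop at a level $L$ with $u_{L+1}>a$. Suppose that it does, so $u_L\ge a-11\eps t$, and let $Q''$ be the dyadic interval of length $\im z_L$ that contains $\re z_L$. By (\ref{split}), (\ref{zeta}), (\ref{Pnode}) and (\ref{chain}),
\[
\omega(z_{Q''},Z)\ge c\big(2^{-\sqrt t-2}c_1^L-2^{-2V}\big)\ge2^{-2\sqrt t}.
\]
Also, by the definitions of $a$ and $\mu$, we have $|Q''|\le|W_0|2^{-a+11\eps t}\le\kappa(Q)^q2^{21V}$. So (\ref{upper}) gives
\[
\kappa(Q'')\le\kappa(Q)^{qs}2^{21V+o(t)}.
\]
On the other hand, a journey from $Q$ may choose $S$, jump to $W_0$, descend to $Q'$, make an $S$-step to a window $W$ of $z_L$, and then end. This has probability at least $2^{-V-C\eps t}$, and $\rho(z_W,z_{Q''})\le d_L+C$. Hence $\kappa(Q'')\ge\kappa(Q)2^{-2V}$, by (\ref{kappa}) and (\ref{jump}). It follows that $\kappa(Q)^{qs-1}\ge2^{-23V-o(t)}$. But $\kappa(Q)\le2^{-t/2}$ by (\ref{mu}), so $\kappa(Q)^{qs-1}\le2^{-50V}$. This contradiction proves the claim.

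{\it Step 4: many deep central intervals.}\quad If $W$ is a dyadic interval, then the dyadic intervals $Q''\subset W$ with $P(z_{Q''})>2^{-V}$ cover a set of measure at most
\begin{equation}\label{weak}
C2^VP(z_W)|W|.
\end{equation}
Indeed, the geodesic ray from $z_W$ to any point of $Q''$ passes within a bounded distance of $z_{Q''}$, so this follows from Harnack's inequality and the weak type inequality for the radial maximal function of a positive harmonic function.

Let $Q'$ be coarse and let $W$ be the $m_l$-heavy window found in Step~3. Then $P(z_W)\le C2^{d_l-u_l-2V}$ and $5d_l\le55\eps t<V/2$, so (\ref{weak}) is at most $m_l|W|/2$. Hence $W$ contains disjoint central intervals $Q''$, with $P(z_{Q''})\le2^{-V}$, such that the ratios $\tau(Q'')=|Q''|/|W|$ have sum at least $m_l/2$. We call these intervals the {\it successors} of $Q'$.

A journey that has chosen $S$ and reached $Q'$ continues with an $S$-step to $Q''$ with probability $\Pr(Q',Q'')\ge2^{-C\eps u_l}\tau(Q'')^{1+\eps}$. Also $|Q'|/|Q''|=2^{u_l-d_l-3}/\tau(Q'')$. Since $q-1+3\eps\le1$, summing over the successors gives
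\begin{equation}\label{gain}
\begin{split}
\sum_{Q''}\Pr(Q',Q'')^q\left(\frac{|Q'|}{|Q''|}\right)^{1-\eps}
&\ge2^{(1-C\eps)u_l}\sum_{Q''}\tau(Q'')^{q-1+3\eps}\\
&\ge2^{(1-C\eps)u_l}(m_l/2)^{q-1+3\eps}\ge2^{(2-q-C\eps)u_l}\ge1.
\end{split}
\end{equation}

In the same way, since $P(z_{W_0})\le2^{-9V}$, the interval $W_0$ contains disjoint central intervals $Q'$, with $P(z_{Q'})\le2^{-V}$, of total length at least $2^{-o(t)}|W_0|$. If $\Pr(Q')$ is the probability that a journey from $Q$ chooses $S$, jumps to $W_0$ and descends to $Q'$, then the same calculation gives
\[
\sum_{Q'}\Pr(Q')^q(|Q|/|Q'|)^{1-\eps}\ge2^{-o(t)}.
\]
Starting with this family, we repeatedly replace each coarse interval by its successors. After finitely many rounds we obtain a family $\mathcal L(Q)$ of disjoint central intervals $Q'\subset W_0$, of generation at least $t+V$, with $P(z_{Q'})\le2^{-V}$. By (\ref{gain}),
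\begin{equation}\label{leaves}
\sum_{Q'\in\mathcal L(Q)}\Pi(Q,Q')^q(|Q|/|Q'|)^{1-\eps}\ge2^{-o(t)}.
\end{equation}

{\it Step 5: the new cluster.}\quad Let $\mathcal L=\bigcup_{Q\in\mathcal Q'}\mathcal L(Q)$. Since $q>1$, it follows from (\ref{kappa}), (\ref{half}) and (\ref{leaves}) that
\[
\sum_{Q'\in\mathcal L}\mu(Q')(2^t|Q'|)^\eps\ge2^{-q}\sum_{Q\in\mathcal Q'}\mu(Q)\sum_{Q'\in\mathcal L(Q)}\Pi(Q,Q')^q\left(\frac{|Q|}{|Q'|}\right)^{1-\eps}\ge2^{-o(t)}.
\]
For large $t$ this exceeds $\sum_{t'\ge t+V}2^{-\eps(t'-t)}$. So there exists $t'\ge(1+\beta)t$ such that the sum of $\mu$ over $\mathcal L\cap\mathcal D_{t'}$ is at least $1$.

Finally, we check conditions (i)--(iii), with $t'$ in place of $t$, for $Q'\in\mathcal L(Q)\cap\mathcal D_{t'}$. Condition~(i) holds because all points of $W_0$ are within $2^{-t+o(t)}$ of $Q$. Since $Q'$ is central, (\ref{split}) and (\ref{zeta}) give
\[
\omega(z_{Q'},Z)\ge c2^{-\sqrt t}-2^{-V}\ge2^{-\sqrt{t'}},
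\]
which is~(ii). Also $\rho(g_k(z_{Q'}),g_k(z_Q))=O(\sqrt t)$. So, if $\xi$ is the endpoint that makes $Q$ active at time $k$, then (\ref{hyp}) gives
\[
\frac{|g_k(z_{Q'})-\xi|}{1-|g_k(z_{Q'})|}\le2^{10\beta t+o(t)}\le2^{10\beta t'}.
\]
As $t$-large arcs are $t'$-large, $Q'$ is active at time $k\le n$. Thus $\mathcal L\cap\mathcal D_{t'}$ is a $(t',n)$-cluster.
\end{proof}

{\it Remark}\quad The number $1/2$ enters through (\ref{gain}), which needs $q<2$, and (\ref{mu}), which needs $qs>1$.

\section{Proof of Theorem~\ref{Thm2}}
We use Blaschke products to gather many arcs of $\T$ into one short arc, and then stretch the domain so that this arc returns to a fixed disc. The method of stretching, which uses Arakelyan's theorem and an unbounded region where $f$ is almost linear, is adapted from \cite{MRW}. Sequences of Blaschke products are realised on {\wand}s in \cite{EMR}, but in a form that does not allow this stretching. We begin with two lemmas.

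\begin{lemma}\label{blaschke}
Let $\Gamma\subset\T$ be an open arc centred at $1$, let $X$ be a union of $N\ge1$ closed arcs or points with $|X|\le|\Gamma|/2$, and let $\tau$ be a finite measure on $\T$. Then there is a finite Blaschke product $B$ such that
\[
B(0)=0,\qquad B(X)\subset\Gamma,\qquad\int|B'|\,d\tau\le\frac{22N}{|\Gamma|}\,\tau(\T).
\]
\end{lemma}

\begin{proof}
Divide $\T$ into $M=\lceil10N/|\Gamma|\rceil$ equal closed arcs, which we call cells. Let $X^*$ be the union of the cells that meet $X$ and their neighbours, so $|X^*|\le|X|+4N/M<|\Gamma|$. If the components of $X^*$ run from $\alpha_j$ to $\alpha_j'$, then a constant multiple of $\prod(z-\alpha_j')/(z-\alpha_j)$ has argument $\pi\omega(z,X^*)$ in $\D$. This function maps $\D$ properly onto $\HH$. It takes the interior of each component of $X^*$ bijectively to the negative axis, and each complementary arc bijectively to the positive axis. Composing it with a M\"obius map, we obtain a finite Blaschke product $B_0$ which fixes $0$, is injective on the interior of each cell, and maps $X^*$ onto the closed arc of measure $|X^*|$ centred at $1$.

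For $0\le\theta\le1/M$, the function $B_\theta(z)=B_0(e^{2\pi i\theta}z)$ maps $X$ into $\Gamma$. For each $\xi\in\T$, the average of $|B_\theta'(\xi)|$ over these $\theta$ is at most $2M$. So $\int|B_\theta'|\,d\tau\le2M\tau(\T)$ for some $\theta$.
\end{proof}

\begin{lemma}\label{stable}
Let $\phi$ and $\Lambda$ be univalent near $\overline\D$, and let $B$ be a finite Blaschke product with $B(0)=0$. Suppose that holomorphic functions $\Psi_j$ tend to $\Lambda\circ B\circ\phi^{-1}$ uniformly near $\phi(\overline\D)$. Then, for large $j$, we have $\Psi_j\circ\phi_j=\Lambda\circ B_j$, where $\phi_j$ is univalent near $\overline\D$ and $B_j$ is a finite Blaschke product with $B_j(0)=0$. Moreover, $\phi_j\to\phi$, $B_j\to B$ and $B_j'\to B'$, uniformly on $\overline\D$.
\end{lemma}

\begin{proof}
The functions $T_j=\Lambda^{-1}\circ\Psi_j\circ\phi$ tend to $B$ uniformly on a disc slightly larger than $\D$, and $|B|$ has positive radial derivative on $\T$. So, for large $j$, the set where $|T_j|<1$ has the form $\{re^{i\theta}:r<r_j(\theta)\}$, where $r_j$ is real-analytic and $r_j\to1$ uniformly. It contains a zero $\alpha_j$ of $T_j$, with $\alpha_j\to0$. Let $\vartheta_j$ be the Riemann map of this set with $\vartheta_j(0)=\alpha_j$ and $\vartheta_j'(0)>0$. Then $\vartheta_j$ is univalent near $\overline\D$, and $\vartheta_j\to\mathrm{id}$ uniformly on $\overline\D$, by Rad\'o's theorem \cite[Chapter~2]{cP92}. Put $\phi_j=\phi\circ\vartheta_j$ and $B_j=T_j\circ\vartheta_j$. The $B_j$ are finite Blaschke products that tend to $B$ uniformly on $\overline\D$. So they eventually have the same degree as $B$ and their zeros converge, which implies that $B_j'\to B'$ uniformly on $\overline\D$.
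\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm2}]
Let $\Sigma=\{z:\im z\le2\}$. For integers $2\le m_1<m_2<\cdots$, put
\[
A_k=\Sigma\cup\{z:|z|\le4^{m_k}-1\},
\]
and let $D_k$ be the interior of the ellipse inscribed symmetrically in the rectangle $[4^{m_k},(k+2)4^{m_k}]\times[3,5]$. Then $\overline{D_k}\cap A_k=\emptyset$, and we choose the $m_k$ so that $\overline{D_k}\subset\operatorname{int}A_{k+1}$. Let $\Lambda_k:\D\to D_k$ be a Riemann map that takes $1$ to the left vertex, with $\Lambda_k(0)$ so close to the right vertex that
\begin{equation}\label{far}
\re\Lambda_k(z)>(k+1)4^{m_k},\quad\text{for }|z|\le1-1/k.
\end{equation}
Choose an open arc $\Gamma_k$, centred at $1$, on which $|\Lambda_k|<2\cdot4^{m_k}$. Note that all these objects are fixed in advance.

{\it Stage $k$} of the construction consists of an entire function $f_k$, a function $\phi_k$ univalent near $\overline\D$, a finite Blaschke product $B_k$ fixing $0$, and an integer $n_k$, such that
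\[
\begin{gathered}
\sup_{z\in\Sigma}|f_k(z)-4z|<1,\qquad f_k^{n_k}\circ\phi_k=\Lambda_k\circ B_k,\\
f_k^n(\phi_k(\overline\D))\subset\operatorname{int}A_k,\quad\text{for }0\le n<n_k.
\end{gathered}
\]
We start with $f_1(z)=4z$, $\phi_1=\Lambda_1$, $B_1=\mathrm{id}$ and $n_1=0$.

Suppose that we are given stage $k$, a compact set $X_k\subset\T$, and a finite Blaschke product $B$ with $B(0)=0$ and $B(B_k(X_k))\subset\Gamma_{k+1}$. We claim that there is a stage $k+1$ such that
\begin{align}
|f_{k+1}^{n_k+1}(\phi_{k+1}(\xi))|&<3,\quad\text{for }\xi\in X_k,\label{back}\\
|f_{k+1}^{n}(\phi_{k+1}(z))|&>k,\quad\text{for }|z|\le1-1/k,\ n_k<n\le n_{k+1},\label{out}
\end{align}
with $f_{k+1}$ as close as we wish to $f_k$ on $A_k$, $\phi_{k+1}$ to $\phi_k$ on $\overline\D$, and $B_{k+1}$ to $B\circ B_k$ in $C^1(\T)$.

Indeed, by Rouch\'e's theorem, $f_k$ has an inverse branch $\sigma$ on $\{\im w<6\}$ with $|\sigma(w)-w/4|<1/4$. This branch takes its values in $\operatorname{int}\Sigma$, and
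\begin{equation}\label{sigma}
|\sigma^j(w)-4^{-j}w|<1/3,\quad\text{for }j\ge0.
\end{equation}
Define $F=f_k$ on $A_k$, and
\[
F=\sigma^{m_{k+1}}\circ\Lambda_{k+1}\circ B\circ\Lambda_k^{-1}
\]
on a closed elliptical region slightly larger than $D_k$. Put $n_{k+1}=n_k+1+m_{k+1}$. Then
\[
F^n\circ\phi_k=\sigma^{n_{k+1}-n}\circ\Lambda_{k+1}\circ B\circ B_k,\quad\text{for }n_k<n\le n_{k+1}.
\]
So $F$ and $\phi_k$ satisfy (\ref{back}) and (\ref{out}), by (\ref{far}), (\ref{sigma}), the choice of $\Gamma_{k+1}$ and Schwarz's lemma. The complement in the Riemann sphere of the closed set on which $F$ is defined is connected, and locally connected at $\infty$. By Arakelyan's theorem \cite[Chapter~IV]{dG87}, $F$ is therefore a uniform limit of entire functions on that set. The claim follows on applying Lemma~\ref{stable} to the $n_{k+1}$th iterates of these functions.

Now suppose that this is done for every $k$, with $X_k$ containing the first $k$ terms of a fixed dense sequence in $\T$. If the approximations improve fast enough, then $f_k$ converges locally uniformly to an entire function $f$, and $\phi_k$ converges uniformly on $\overline\D$ to a function $\phi$. Also, each of (\ref{back}) and (\ref{out}) holds for $f$ and $\phi$, and $\phi(z)\ne\phi(w)$ for $|z-w|\ge1/k$, because these are open conditions. So $U=\phi(\D)$ is a bounded Jordan domain, on which $f^n\to\infty$ locally uniformly, and
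\begin{equation}\label{limsup}
\phi(\xi)\notin I(f),\quad\text{whenever $\xi$ lies in infinitely many }X_k.
\end{equation}
Thus non-escaping points are dense in $\partial U$. In particular $f(z)-4z$ is not constant and, since it is bounded on $\Sigma$, the function $f$ is transcendental. It follows also that $\partial U\subset J(f)$, so $U$ is a bounded escaping Fatou component. All the $U_n$ are then bounded, whereas escaping periodic components are unbounded. Hence $U$ is a {\wand}. It remains to choose the sets $X_k$ and the products $B$.

{\it Part~(a).}\quad There are closed arcs $L_j$, with $|L_1|\ge|L_2|\ge\cdots$ and $\sum|L_j|^{1/2}<\infty$, such that each point of $E$ lies in infinitely many $L_j$. Then $|L_j|=o(j^{-2})$, so
\begin{equation}\label{tail}
N\sum_{j>N}|L_j|\to0\quad\text{as }N\to\infty.
\end{equation}
We choose integers $N_1<N_2<\cdots$ such that
\begin{equation}\label{debt}
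\sum_{j>N_k}\int_{L_j}|B_k'|<\tfrac12|\Gamma_{k+1}|,
\end{equation}
where the integrals are with respect to normalised Lebesgue measure. This holds for $k=1$ if $N_1$ is large. Given stage $k$ and $N>N_k$, let $X_k$ consist of the arcs $L_j$, $N_k<j\le N$, and $k$ points of the dense sequence. By (\ref{debt}), we can apply Lemma~\ref{blaschke} to $B_k(X_k)$ and $\Gamma_{k+1}$, taking $\tau$ to be the image under $B_k$ of the measure with density $|B_k'|\sum_{j>N}\mathbf 1_{L_j}$. The resulting product $B$ satisfies
\[
\sum_{j>N}\int_{L_j}|(B\circ B_k)'|\le\frac{22(N+k)}{|\Gamma_{k+1}|}\max_{\T}|B_k'|\sum_{j>N}|L_j|.
\]
By (\ref{tail}), we can choose $N=N_{k+1}$ so that this is less than $|\Gamma_{k+2}|/2$. Then (\ref{debt}) holds for $k+1$, provided that $B_{k+1}$ is close enough to $B\circ B_k$. Each point of $E$ lies in infinitely many $X_k$, so part~(a) follows from (\ref{limsup}).

{\it Part~(b).}\quad Take arcs $L_j$ as before, but now only with $\sum|L_j|<\infty$. We run two copies of the construction side by side. We choose integers $N_1<N_2<\cdots$, and give the $r$th block of arcs, $\{L_j:N_r<j\le N_{r+1}\}$, to the first copy if $r$ is odd and to the second if $r$ is even. By Lemma~\ref{blaschke}, a copy that is at stage $k$ can include the $r$th block in $X_k$, whatever the value of $N_{r+1}$, provided that
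\[
\sum_{j>N_r}\int_{L_j}|B_k'|<\tfrac12|\Gamma_{k+1}|.
\]
Here $B_k$ is the identity if $r\le2$, and otherwise it is known once block $r-2$ has been treated, which requires only $N_1,\ldots,N_{r-1}$. So we can choose $N_r$ large enough for this inequality to hold. Each point of $E$ lies in infinitely many odd blocks or in infinitely many even blocks, and part~(b) follows from (\ref{limsup}).
\end{proof}

\section{Consequences and an extension}
We first record what Theorems~\ref{Thm1} and~\ref{Thm2} say about the sharpness of (\ref{RS}). Part~(c) below is a counterpart of \cite[Theorem~1.2(a)]{RS11}, where a set of positive harmonic measure is required.

\begin{corollary}
Let $E$ be the set in Theorem~\ref{Thm1}.
\begin{itemize}
\item[(a)] The set $E$ is covered by two exceptional sets, but not by one.
\item[(b)] A family of subsets of $\T$ which is closed under taking subsets and finite unions, and contains every exceptional set, must contain every null set.
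\item[(c)] Let $U$ be a {\sconn} {\wand} of a {\tef} $f$, with Riemann map $\phi$. If all the finite radial limits of $\phi$ at points of $E$ lie in $I(f)$, then $U\subset I(f)$.
\end{itemize}
\end{corollary}

\begin{proof}
Parts~(a) and~(b) follow from Theorem~\ref{Thm2} part~(b) and the fact that $E$ is a test set of measure zero. For part~(c), apply Theorem~\ref{Thm1} part~(a) at a point of $E\cap K_m$.
\end{proof}

So (\ref{RS}) cannot be strengthened by putting a capacity or a Hausdorff measure on $\T$ in place of Lebesgue measure, even though Theorem~\ref{Thm1} shows that it does not describe the exceptional sets completely.

Rippon and Stallard observed that (\ref{RS}) also holds for an invariant Baker domain (that is, an invariant escaping Fatou component) in which an orbit grows geometrically; see \cite[Section~2, Remark~2]{RS11}. Our result extends in the same way.

\begin{theorem}\label{Thm5}
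The conclusions of Theorem~\ref{Thm1} hold, with the same set $E$, if $U$ is an invariant Baker domain of $f$ and $\liminf_{n\to\infty}|f^n(z)|^{1/n}>1$ for some $z\in U$.
\end{theorem}

\begin{proof}
The domain $U$ is {\sconn}, and by Koebe's theorem the growth condition holds for every $z\in U$. We follow Section~2, with a different choice of $\Phi_k$ and $\delta_k$. Take $\alpha\notin U$ and a branch of $\sqrt{z-\alpha}$ in $U$, and put
\[
\psi(z)=1/\big(\sqrt{z-\alpha}+\sqrt{z_0-\alpha}\,\big).
\]
Then $\psi$ is univalent in $U$ and $|\psi(z)|$ is comparable to $(1+|z|)^{-1/2}$. Define $\Phi_0=\log\log(K/(\psi\circ\phi))$, with $K$ large, $\Phi_k=\psi\circ\phi_k$ for $k\ge1$, and $\delta_k=1/(k+1)$. The areas $\alpha_k$ are bounded, so there are $O((k+1)^2(j+1)^4)$ arcs of generation $j$ that are $k$-bad.

For $k\ge1$, the function $\Phi_k$ is univalent and omits $0$, so $|\Phi_k|\le C4^j|\Phi_k(0)|$ on $W_A$ if $A$ has generation $j$. Since $\Phi_k(0)$ tends to $0$ geometrically, such an arc can be $k$-bad only if $k=O(j+1)$. Thus (\ref{count}) holds with exponent $7$ in place of $4$. The rest of the proof is unchanged, except that Lindel\"of's theorem now gives
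\[
(1+|f^k(\phi(\xi))|)^{-1/2}=O(|\Phi_k(0)|+\delta_k),
\]
uniformly for $\xi\in K_m$, which is part~(a).
\end{proof}

{\it Remarks}

1. Some hypothesis on the Baker domain is needed in Theorem~\ref{Thm5}. The Baker domains of $f(z)=z+e^{-z}$ have no accessible escaping boundary points; see \cite{FJ}.

2. We have found the critical dimension, but we have not characterised the test sets. In particular, we do not know exactly which Hausdorff gauge functions admit a test set of measure zero.

\end{document}
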